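\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Dus}{D_{\mathrm{us}}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\In}{In}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\dfc}{def}

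\title{Maximum genus embeddings with specified faces:\\
sharp degree and connectivity conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $D$ be an $n$-vertex eulerian digraph, possibly with loops and multiple
arcs, and let $\cC$ be a decomposition of its arcs into directed circuits.
Ellingham and Ellis-Monaghan proved that if every vertex has at least
$(4n+2)/5$ neighbors, then one or two additional faces complete $\cC$ to an
orientable embedding. We lower the bound to $\max\{5,(n-1)/2\}$, which is best
possible for every $n\ge6$. We also prove that no density assumption is needed
when $D$ is $8$-edge-connected. This too is best possible, even when $\cC$ is a
single euler circuit. Both results come from a min--max formula for the number
of additional faces. When no face is specified, we show that
$6$-edge-connectivity and the necessary parity condition guarantee an orientable
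embedding whose two faces are euler circuits, and that $4$-edge-connectivity
does not. Finally, maximum genus orientable directed embeddings, with or without
a specified circuit decomposition, can be found in polynomial time.
\end{abstract}

\section{Introduction}

Suppose that the arcs of an eulerian digraph have been divided into directed
circuits, and that each circuit is required to bound a face. How few further
faces are needed to obtain an orientable embedding? When is the answer one or
two, the least that Euler's formula permits?

Ellingham and Ellis-Monaghan \cite{EEdense} showed that one or two faces suffice
if each of the $n$ vertices has at least $(4n+2)/5$ neighbors. They asked how far
this hypothesis can be weakened. They raised the possibility that a constant
bound on the minimum degree, perhaps together with a constant bound on the
edge-connectivity, would be enough.

Our main result, Theorem \ref{main}, settles these questions. The exact degree
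threshold is $\max\{5,(n-1)/2\}$. Constant edge-connectivity suffices by itself,
and the right constant is $8$. Edge-cuts in an eulerian digraph have even size,
so the next case is that of $6$-edge-connected digraphs. These may need
arbitrarily many further faces, even if the minimum degree is large. Behind
these statements is Theorem \ref{formula}, a formula for the number of further
faces in an arbitrary eulerian digraph.

A case of particular interest is that of \emph{bi-eulerian} embeddings, which
have two faces, both bounded by euler circuits. Subject to parity, our main
result allows one of the two circuits to be chosen arbitrarily in any
$8$-edge-connected eulerian digraph. If we are free to choose both circuits,
then the right constant drops to $6$ (Theorem \ref{bieul}).

The proof begins with the observation that the specified circuits matter only
through one sign at each vertex. This lets us replace the permutations that
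describe an embedding by orthogonal matrices, and count faces by the dimension of
a fixed space. For generic matrices the problem splits into simple pieces, and a
quadratic form bounds the number of arcs between the pieces.

Sections \ref{sec:term} and \ref{sec:prev} give terminology and earlier results.
Our theorems are stated in Section \ref{sec:state}. Section \ref{sec:lemmas}
develops the lemmas, Section \ref{sec:proofs} contains the proofs of the
theorems, and Section \ref{sec:conc} has some final remarks.

\section{Terminology}\label{sec:term}

\subsection{Graphs and digraphs}

Loops and multiple edges or arcs are allowed. A digraph $D$ has vertex set $V$
and arc set $A$, and $n=|V|$. It is \emph{balanced} if every vertex has equal and
positive indegree and outdegree, and \emph{eulerian} if it is also connected.
Connectivity and spanning trees refer to the underlying undirected graph. The
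underlying simple graph is $\Dus$, so $\delta(\Dus)$ is the least number of
neighbors of a vertex. A \emph{circuit} is a closed trail, and a \emph{digon} is
a directed cycle of length two.

For $U\subseteq V$, let $\In(U)$ be the set of arcs with head in $U$, and
$\Out(U)$ the set of arcs with tail in $U$. An arc with both ends in $U$ belongs
to both sets. Let $d(U)$ be the number of arcs with exactly one end in $U$. In a
balanced digraph half of these enter $U$ and half leave, so $d(U)$ is even. We
call $D$ \emph{$k$-edge-connected} if $d(U)\ge k$ whenever
$\emptyset\ne U\ne V$.

Given a partition $\cP$ of $V$, an arc is \emph{crossing} if its ends lie in
different parts. The number of crossing arcs is
$e(\cP)=\frac12\sum_{Z\in\cP}d(Z)$. The digraph $D/\cP$ is obtained by
identifying each part to a single vertex. We keep all arcs, so non-crossing arcs
become loops.

\subsection{Circuit decompositions as permutations}

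Permutations are composed from right to left. We write $z(\pi)$ for the number
of cycles of $\pi$, including fixed points. If $X$ is invariant under $\pi$,
then $\pi|X$ is the restriction, and $\sgn(\pi|X)=(-1)^{|X|-z(\pi|X)}$.
Multiplication by a transposition $(a\,b)$ raises $z$ by one if $a$ and $b$ lie
in the same cycle, and otherwise lowers it by one. A permutation $\pi$ of $A$ is
a product of $|A|-z(\pi)$ transpositions, so
\begin{equation}\label{eq:triangle}
 z(\sigma\pi)\ge z(\sigma)+z(\pi)-|A|.
\end{equation}

A \emph{routing} of a balanced digraph is a permutation $\alpha$ of $A$ with
$\alpha(\In(v))=\Out(v)$ for every vertex $v$. Routings correspond to directed
circuit decompositions: $\alpha(a)$ is the arc following $a$ on its circuit, and
$z(\alpha)$ is the number of circuits. If $\gamma$ and $\alpha$ are routings,
then each $\In(v)$ is invariant under $\gamma^{-1}\alpha$.

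\subsection{Directed embeddings}

We follow \cite[Section 2]{EEdense}, where the facts about embeddings used here
can be found. Embeddings are cellular. An embedding of a digraph is
\emph{directed} if all facial walks are directed. In an oriented surface the
faces of a directed embedding are then \emph{profaces} (clockwise) or
\emph{antifaces} (anticlockwise), and each of the two classes is a directed
circuit decomposition.

Call a pair $(\gamma,\alpha)$ of routings \emph{cyclic} if $\gamma^{-1}\alpha$
is a single cycle on every $\In(v)$. The cyclic pairs are exactly the pairs
(profaces, antifaces) of oriented directed embeddings. Indeed, the arc-ends
around $v$ occur in the order $a,\alpha(a),\gamma^{-1}\alpha(a),\dots$. Every
routing $\gamma$ is clearly the first member of some cyclic pair.

For a directed circuit decomposition $\cC$ of an eulerian digraph $D$, let
$\mu(D,\cC)$ be the least number of antifaces in an oriented directed embedding
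whose profaces are the elements of $\cC$. Any directed embedding that has all
elements of $\cC$ as faces can be oriented so that they are the profaces. Thus
$\mu(D,\cC)$ determines the maximum genus of such embeddings. Let $\phi(D)$ be
the least number of faces in any orientable directed embedding of $D$. Then
$\mu(D,\cC)\ge1$ and $\phi(D)\ge2$, and Euler's formula gives
\begin{equation}\label{eq:parity}
 \mu(D,\cC)\equiv |V|+|A|+|\cC|,\qquad \phi(D)\equiv|V|+|A|\pmod 2 .
\end{equation}
We have $\phi(D)=2$ exactly when $D$ has a bi-eulerian directed embedding.

\section{Previous results}\label{sec:prev}

Bonnington, Conder, Morton and McKenna \cite{BCMM} proved that
$\mu(D,\cC)\le2$ when $D$ is a regular tournament and $\cC$ is one euler circuit.
Griggs, McCourt and \v{S}ir\'a\v{n} \cite{GMS}, extending \cite{GGS}, proved that
$\mu(D,\cC)=1$ when $\cC$ consists of the arbitrarily directed triangles of a
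Steiner triple system or of a latin square of odd order. Ellingham and
Ellis-Monaghan \cite{EEbi} proved that $\mu(D,\cC)=1$ when $\cC$ is one euler
circuit and all degrees are $2$ mod $4$. The best general degree condition that
we know of is the following.

\begin{theorem}[Ellingham and Ellis-Monaghan \cite{EEdense}]\label{old}
If $D$ is an $n$-vertex eulerian digraph with $\delta(\Dus)\ge(4n+2)/5$, then
$\mu(D,\cC)\le2$ for every directed circuit decomposition $\cC$.
\end{theorem}

In the other direction, examples from \cite{EEbi,EGS} show that
$4$-edge-connectivity is insufficient; see \cite[Section 7]{EEdense}.

The classical maximum genus problem is a special case of ours. Replace each edge
of a connected graph $G$ by a digon, and let $\cC$ be the set of these digons.
Shrinking the digons back to edges shows that $\mu(D,\cC)$ is the least number of
faces in an orientable embedding of $G$. By the work of Jungerman \cite{Jun} and
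Xuong \cite{Xuo}, this number is at most two if $G$ has two edge-disjoint
spanning trees, and hence if $G$ is $4$-edge-connected. Nebesk\'y \cite{Neb} gave
a formula for it in terms of obstructions.

Formulas of Xuong and Nebesk\'y type for embeddings with prescribed oriented
faces are due to Bonnington \cite{Bon} and to Archdeacon, Bonnington and
\v{S}ir\'a\v{n} \cite{ABS}. So Theorem \ref{formula} is not the first exact
expression for $\mu(D,\cC)$. As noted in \cite{EEdense}, however, usable
sufficient conditions seem hard to extract from those formulas. We do not use
them, and have not attempted to translate between them and ours.

Geelen, Iwata and Murota \cite{GIM} extended Lov\'asz's theory of linear matroid
parity \cite{Lov} to linear delta-matroids, giving a min--max theorem and an
algorithm; see also \cite{GI}. Their algorithm decides whether a digraph with all
indegrees and outdegrees equal to $2$ has a bi-eulerian directed embedding. The
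complexity of this problem for general degrees, and of finding $\phi(D)$, was
left open in \cite{EEbi}. Our Structure Lemma (\ref{structure}) is modelled on
the min--max theorem of \cite{GIM}, in which an instance is perturbed until it
splits into components. The extremal arguments in its proof and in the proof of
Theorem \ref{formula} follow the familiar derivation of the Tutte--Berge formula
from Gallai's lemma \cite{LP}.

\section{Statement of results}\label{sec:state}

\subsection{The main result and some consequences}

\begin{theorem}\label{main}
Let $D$ be an $n$-vertex eulerian digraph satisfying at least one of the
following conditions.
\begin{enumerate}[(a),nosep]
\item $\delta(\Dus)\ge\max\{5,(n-1)/2\}$.
\item $D$ is $8$-edge-connected.
\item $D$ has four edge-disjoint spanning trees.
\end{enumerate}
Then every directed circuit decomposition $\cC$ of $D$ is the set of profaces of
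an oriented directed embedding with at most two antifaces. There is one antiface
if $|V|+|A|+|\cC|$ is odd, and there are two if it is even. No orientable
directed embedding that has all elements of $\cC$ as faces has larger genus.
\end{theorem}

The hypothesis of Theorem \ref{old} forces $n\ge7$ and implies (a). Condition (a)
also holds for every eulerian orientation of $K_{p,p,p}$ with $p\ge3$. We thus
recover the theorem of \cite{GMS} on latin squares, which Theorem \ref{old} does
not cover, now for arbitrary circuit decompositions. Conditions (b) and (c),
applied to digon decompositions, give the results of Jungerman and Xuong
mentioned above.

\begin{corollary}\label{eulercor}
Suppose that $D$ satisfies the hypotheses of Theorem \ref{main} and that
$|V|+|A|$ is even. Then every directed euler circuit of $D$ is a face of a
bi-eulerian directed embedding.
\end{corollary}

Directing each circuit of an undirected decomposition gives the next corollary.

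\begin{corollary}\label{undir}
Let $G$ be an $n$-vertex eulerian graph that is $8$-edge-connected, or has four
edge-disjoint spanning trees, or in which every vertex has at least
$\max\{5,(n-1)/2\}$ neighbors. Then every circuit decomposition of $G$ can be
completed by one or two further faces to an orientable embedding.
\end{corollary}

None of the conditions in Theorem \ref{main} can be relaxed.

\begin{proposition}\label{sharp}
\leavevmode
\begin{enumerate}[(a),nosep]
\item For every $n\ge4$ there is an $n$-vertex eulerian digraph $D$ with
$\delta(\Dus)=\lfloor n/2\rfloor-1$ such that $\mu(D,\{T\})\ge3$ for every
directed euler circuit $T$.
\item For every $n\ge5$ there is an $n$-vertex eulerian digraph $D$ with
$\delta(\Dus)=4$ and a decomposition $\cC$ such that $\mu(D,\cC)\ge3$.
\item For every $k$ there is a $6$-edge-connected eulerian orientation $D$ of a
simple graph of minimum degree at least $k$, with a directed euler circuit $T$
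such that $\mu(D,\{T\})\ge k$.
\end{enumerate}
\end{proposition}

For integer $\delta$, the inequality $\delta\ge(n-1)/2$ means
$\delta\ge\lfloor n/2\rfloor$. So (a) and (b) show that our degree bound is exact
for every $n\ge6$. The digraphs in (c) have three edge-disjoint spanning trees,
by the theorem of Tutte and Nash-Williams.

\subsection{A min--max formula}

Let $\cC$ be a directed circuit decomposition of $D$, with routing $\gamma$. Let
$\cP$ be a partition of $V$, and let $\cK$ be a directed circuit decomposition of
$D/\cP$, with routing $\kappa$. For each $Z\in\cP$, both $\gamma$ and $\kappa$
map $\In(Z)$ onto $\Out(Z)$. Call $Z$ \emph{deficient} if
\[
 |Z|+|\In(Z)|+z\bigl(\kappa^{-1}\gamma\,|\In(Z)\bigr)\quad\text{is even},
\]
and let $\dfc(\cP,\cK)$ be the number of deficient parts. This is a local version
of the parity condition that forces a second antiface.

\begin{theorem}\label{formula}
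For every eulerian digraph $D$ and directed circuit decomposition $\cC$,
\[
 \mu(D,\cC)=\max_{\cP,\,\cK}\ \bigl(|\cK|-|A|+|\cP|+\dfc(\cP,\cK)\bigr),
\]
where $\cP$ ranges over the partitions of $V$ and $\cK$ over the directed circuit
decompositions of $D/\cP$.
\end{theorem}

\subsection{Embeddings without specified faces, and algorithms}

\begin{theorem}\label{bieul}
Every eulerian digraph $D$ satisfies
$\phi(D)\le\max_{\cP}\bigl(3|\cP|-e(\cP)\bigr)$, the maximum being over all
partitions of $V$. If $D$ is $6$-edge-connected or has three edge-disjoint
spanning trees, then $D$ has a bi-eulerian directed embedding when $|V|+|A|$ is
even, and $\phi(D)=3$ when $|V|+|A|$ is odd.
\end{theorem}

In particular, a $6$-edge-connected eulerian graph $G$ has an orientable
bi-eulerian embedding if and only if $|V(G)|+|E(G)|$ is even.

Theorem \ref{bieul} is sharp, by an example from \cite{EEbi}. Replace each edge
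of an $n$-cycle by a digon, obtaining a $4$-edge-connected digraph. At each
vertex exactly one member of a cyclic pair turns back, and a routing that turns
back at $j$ vertices has at least $j$ cycles. So every orientable directed
embedding has at least $n$ faces.

\begin{theorem}\label{algo}
There are polynomial time algorithms that find an embedding attaining
$\mu(D,\cC)$, given $D$ and $\cC$, and an embedding attaining $\phi(D)$, given
$D$. In particular, the existence of a bi-eulerian directed embedding can be
decided in polynomial time.
\end{theorem}

\section{Supporting lemmas}\label{sec:lemmas}

\subsection{Reduction to a parity problem}

Our first lemma says that only the signs of a routing matter. Its proof uses the
operation in the Three Face Lemma of \cite{EEdense}. It is also related to the
classical fact that every even permutation is a product of two full cycles (see
\cite{Ber}).

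\begin{lemma}[Sign Lemma]\label{sign}
Let $\gamma$ and $\alpha$ be routings of an eulerian digraph such that
\begin{equation}\label{eq:sign}
 \sgn\bigl(\gamma^{-1}\alpha\,|\In(v)\bigr)=(-1)^{|\In(v)|-1}
 \quad\text{for every $v\in V$}.
\end{equation}
Then one can find in polynomial time a routing $\alpha'$ such that
$(\gamma,\alpha')$ is cyclic and $z(\alpha')\le z(\alpha)$.
\end{lemma}

\begin{proof}
Treat the vertices one at a time. At $v$, first redefine $\alpha$ on $\In(v)$ in
any way that makes $\gamma^{-1}\alpha$ a single cycle on $\In(v)$. By
\eqref{eq:sign} this preserves the sign of $\alpha$.

Suppose that $a,b,c\in\In(v)$ lie in three different cycles of $\alpha$. Name
them so that they occur in this order in the cycle $\gamma^{-1}\alpha\,|\In(v)$,
and replace $\alpha$ by $\alpha\,(a\,b\,c)$. This merges the three cycles, and
$\gamma^{-1}\alpha$ remains a single cycle on $\In(v)$. Repeat until at most two
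cycles of $\alpha$ meet $\In(v)$.

The cycles avoiding $\In(v)$ have not changed, and neither has the parity of
$z(\alpha)$. The number of cycles meeting $\In(v)$ was positive at the start, so
it has not increased. Nothing has changed at the other vertices.
\end{proof}

The next definition lets us treat $\mu$ and $\phi$ together.

\begin{definition}
A \emph{parity problem} consists of a balanced digraph $D$, a partition $\cB$ of
$V$ into \emph{cells}, and a routing $\alpha_0$. A routing $\alpha$ is
\emph{feasible} if $\alpha_0^{-1}\alpha\,|\In(B)$ is an even permutation for
every cell $B$. The \emph{value} $f$ of the problem is the minimum of $z(\alpha)$
over feasible routings, and a feasible routing attaining it is \emph{optimal}.
\end{definition}

All feasible routings have the same sign, so $z(\alpha)\equiv f\pmod2$ for all of
them.

\begin{corollary}\label{reduce}
Let $D$ be eulerian, let $\gamma_0$ be the routing of $\cC$, and let
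$(\gamma_0,\alpha_0)$ be cyclic.
\begin{enumerate}[(a),nosep]
\item The parity problem on $D$ with singleton cells and routing $\alpha_0$ has
value $\mu(D,\cC)$.
\item Take two disjoint copies of $D$, with routing $\gamma_0$ on the first and
$\alpha_0$ on the second, and let each cell consist of the two copies of a vertex.
This parity problem has value $\phi(D)$.
\end{enumerate}
\end{corollary}

\begin{proof}
In (a), $\alpha$ is feasible exactly when $(\gamma_0,\alpha)$ satisfies
\eqref{eq:sign}. In (b), a routing is a pair $(\gamma,\alpha)$ of routings of
$D$. Since
$\gamma^{-1}\alpha=(\gamma^{-1}\gamma_0)(\gamma_0^{-1}\alpha_0)(\alpha_0^{-1}\alpha)$,
it is feasible exactly when it satisfies \eqref{eq:sign}. Cyclic pairs satisfy
\eqref{eq:sign}, so both statements follow from the Sign Lemma (\ref{sign}).
\end{proof}

\subsection{Lemmas using orthogonal matrices}

Fix a parity problem $(D,\cB,\alpha_0)$ with value $f$. We work in $\R^A$ with
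its usual inner product, and write $\chi_X$ for the indicator vector of
$X\subseteq A$. A permutation $\pi$ of $A$ is identified with the orthogonal map
$\chi_a\mapsto\chi_{\pi(a)}$. Put $\Fix(M)=\ker(M-I)$. The indicator vectors of
the cycles of $\pi$ form a basis of $\Fix(\pi)$, so $\dim\Fix(\pi)=z(\pi)$.

For any orthogonal $M$ we have
\begin{equation}\label{eq:orth}
 \operatorname{im}(M-I)=\Fix(M)^\perp,\qquad \det M=(-1)^{\codim\Fix(M)}.
\end{equation}
For $w\ne0$ let $r_w$ be the reflection in the hyperplane $w^\perp$. The following
standard lemma extends the rule for multiplying by a transposition.

\begin{lemma}[Reflection Lemma]\label{reflect}
Let $M$ be orthogonal, let $w\ne0$, and let $M'$ be $r_wM$ or $Mr_w$. If
$w\not\perp\Fix(M)$, then $\Fix(M')=\Fix(M)\cap w^\perp$. If $w\perp\Fix(M)$,
then $\dim\Fix(M')=\dim\Fix(M)+1$.
\end{lemma}

\begin{proof}
By taking inverses we may assume that $M'=r_wM$. Then $x\in\Fix(M')$ if and only
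if $Mx-x=-2\ip{x}{w}w/\ip ww$. In the first case
$w\notin\operatorname{im}(M-I)$, so both sides must vanish. In the second case
$\Fix(M)\subseteq\Fix(M')$. The two dimensions differ by at most one because
$M'-M$ has rank one, and they have different parities by \eqref{eq:orth}.
\end{proof}

Let $u_v=\chi_{\Out(v)}$. For $U\subseteq V$, let $W_U$ be the space of vectors
supported on $\Out(U)$ and orthogonal to every $u_v$, and let $p_U$ be the
orthogonal projection onto $W_U$. Thus $\R^A$ is the orthogonal direct sum of the
spaces $W_B$, $B\in\cB$, and the $n$ lines $\R u_v$.

For a cell $B$, let $G_B$ be the group of orthogonal maps of determinant $1$ that
fix $W_B^\perp$ pointwise. This is a copy of $SO(W_B)$. Let
$G=\prod_{B\in\cB}G_B$, and write $g_B$ for the components of $g\in G$. Elements
of $G$ fix every $u_v$, and commute with $p_U$ whenever $U$ is a union of cells.
The permutations in $G$ are those that preserve each $\Out(v)$ and are even on
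each $\Out(B)$. Hence the feasible routings are exactly the permutations in
$G\alpha_0$. For orthogonal $M$ define
\[
 \nu(M)=\min_{g\in G}\ \dim\Fix(gM).
\]

\begin{lemma}[Rounding Lemma]\label{round}
Let $M$ be orthogonal and let $B$ be a cell.
\begin{enumerate}[(a),nosep]
\item If $\dim p_B\Fix(M)\ge2$, then $\dim\Fix(tM)=\dim\Fix(M)-2$ for some
permutation $t\in G_B$.
\item If $\dim p_B\Fix(M)\le1$, then $\dim\Fix(hM)\ge\dim\Fix(M)$ for all
$h\in G_B$.
\item $\nu(\alpha_0)=f$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The space $W_B$ is spanned by the vectors $\chi_a-\chi_b$, where $a$ and $b$
have the same tail in $B$. So two of these vectors, $w$ and $w'$, define linearly
independent functionals on $\Fix(M)$. The reflections $r_w$ and $r_{w'}$ are
transpositions. Take $t=r_{w'}r_w$ and apply the Reflection Lemma
(\ref{reflect}) twice.

(b) The space $\Fix(hM)$ contains $\Fix(M)\cap W_B^\perp$, which has dimension at
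least $\dim\Fix(M)-1$. By \eqref{eq:orth}, $\dim\Fix(hM)$ and $\dim\Fix(M)$ have
the same parity.

(c) Clearly $\nu(\alpha_0)\le f$. Take $g$ attaining $\nu(\alpha_0)$, choose a
cell $B$, and hold all components of $g$ other than $g_B$ fixed. Reset $g_B$ to
the identity and apply (a) until (b) applies. We obtain a permutation in $G_B$
that is at least as good as the original $g_B$. After doing this for every cell,
$g\alpha_0$ is a feasible routing with $\nu(\alpha_0)$ cycles.
\end{proof}

The next lemma is the heart of the argument.

\begin{lemma}[Structure Lemma]\label{structure}
There are a partition $\cP$ of $V$ into unions of cells and a subspace
$F\subseteq\R^A$ with the following properties.
\begin{enumerate}[(a),nosep]
\item $f\le n+|\cP|-\codim F$.
\item $\sum_{a\in\In(v)}x_a=\sum_{a\in\Out(v)}x_a$ for all $x\in F$ and $v\in V$.
\item $\sum_{a\in\In(Z)}x_ay_a=\sum_{a\in\Out(Z)}x_ay_a$ for all $x,y\in F$ and
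$Z\in\cP$.
\item $\Fix(\alpha)\subseteq F$ for every optimal routing $\alpha$.
\end{enumerate}
\end{lemma}

\begin{proof}
Among the orthogonal maps $M$ satisfying
\begin{equation}\label{eq:extremal}
 \nu(M)-\rank(M-\alpha_0)\ge f,
\end{equation}
choose one with $\nu(M)$ as large as possible. This can be done because
$M=\alpha_0$ satisfies \eqref{eq:extremal} and $\nu$ takes finitely many values.
Put $N(g)=\Fix(gM)$. Thus $x\in N(g)$ means that $Mx=g^{-1}x$.

\medskip\noindent\emph{Step 1: a generic set.}
For a union of cells $U$, possibly empty, $\dim(N(g)\cap\ker p_U)$ is the nullity
of a matrix whose entries are polynomials in those of $g$. The group $G$ is a
connected real-analytic manifold, and an analytic function on it that is not
identically zero vanishes only on a set of Haar measure zero. Applying this to
minors, we see that all these nullities take their minimum values outside one
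null set.

For each cell $B$, choose an infinite sequence of Haar-random elements of $G_B$,
all choices being independent, and let $S_B$ be its set of terms. With
probability one, every $S_B$ is dense in $G_B$ and the countable set
$S=\prod_BS_B$ avoids the null set. Fix such an $S$. Then $\dim N(g)=\nu(M)$ for
all $g\in S$, and
\[
 \rho(U)=\dim p_UN(g)=\dim N(g)-\dim(N(g)\cap\ker p_U)
\]
is the same for all $g\in S$. By Lemma \ref{round}(a), $\rho(B)\le1$ for every
cell $B$.

\medskip\noindent\emph{Step 2: the spaces $N(g)$, $g\in S$, span $\R^A$.}
Suppose that $w\ne0$ is orthogonal to all of them. By the Reflection Lemma
(\ref{reflect}), $\dim\Fix(gMr_w)=\nu(M)+1$ for all $g\in S$. The set of $g\in G$
with $\dim\Fix(gMr_w)\le\nu(M)$ is open and misses the dense set $S$, so it is
empty. Hence $\nu(Mr_w)=\nu(M)+1$. Also
$\rank(Mr_w-\alpha_0)\le\rank(M-\alpha_0)+1$. So $Mr_w$ contradicts the choice
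of $M$.

\medskip\noindent\emph{Step 3: $M$ fixes every $u_v$.}
For $x\in N(g)$ we have $\ip{Mx}{u_v}=\ip{g^{-1}x}{u_v}=\ip{x}{u_v}$. By Step 2,
$\ip{Mx}{u_v}=\ip{x}{u_v}$ for all $x\in\R^A$, and so $Mu_v=u_v$. It follows that
every $N(g)$ contains $\ker p_V$, the span of the $u_v$. Therefore
$\nu(M)=n+\rho(V)$.

\medskip\noindent\emph{Step 4: the partition.}
For $g\in S$, a cell $B$ with $\rho(B)=1$ determines the hyperplane
$N(g)\cap\ker p_B$ of $N(g)$. Two such cells $B,B'$ determine the same hyperplane
if and only if $\rho(B\cup B')=1$. This is therefore an equivalence relation that
does not depend on $g$. Let the parts of $\cP$ be the unions of the equivalence
classes, together with the individual cells having $\rho(B)=0$. Then
$\rho(Z)\le1$ for every $Z\in\cP$, and so
\begin{equation}\label{eq:nu}
 \nu(M)\le n+|\cP|.
\end{equation}

We claim that, for $Z\in\cP$ and $g\in S$, the space $p_ZN(g)$ depends only on
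the components $g_B$ with $B\subseteq Z$. We may assume that $\rho(Z)=1$. Since
$S$ is a product set, it suffices to compare $g,g'\in S$ that differ at just one
cell $B\not\subseteq Z$. Now $N(g)\cap\ker p_B$ is either all of $N(g)$ or a
hyperplane different from $N(g)\cap\ker p_Z$. So it contains a vector $x$ with
$p_Zx\ne0$. As $p_Bx=0$, we have $g'^{-1}x=g^{-1}x=Mx$, and hence $x\in N(g')$.
The spaces $p_ZN(g)$ and $p_ZN(g')$ are both one-dimensional and contain $p_Zx$,
which proves the claim.

\medskip\noindent\emph{Step 5: $M$ commutes with $p_Z$ for each $Z\in\cP$.}
Let $g,g'\in S$, $x\in N(g)$ and $y\in N(g')$. Let $g''\in S$ agree with $g'$ on
the cells in $Z$, and with $g$ on the other cells. By Step 4 there is
$y''\in N(g'')$ with $p_Zy''=p_Zy$. Then
\[
 p_ZMy''=g''^{-1}p_Zy''=g'^{-1}p_Zy=p_ZMy .
\]
Put $p'=I-p_Z$. Since $g''$ and $g$ agree on $W_Z^\perp$, we have
$p'Mx=g^{-1}p'x$ and $p'My''=g^{-1}p'y''$. Hence
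$\ip{p'Mx}{p'My''}=\ip{p'x}{p'y''}$. Subtracting this from
$\ip{Mx}{My''}=\ip{x}{y''}$ gives
\[
 \ip{p_ZMx}{p_ZMy}=\ip{p_ZMx}{p_ZMy''}=\ip{p_Zx}{p_Zy''}=\ip{p_Zx}{p_Zy}.
\]
By Step 2 and bilinearity, the outer terms are equal for all $x,y\in\R^A$. Thus
$M^{\mathsf T}p_ZM=p_Z$, as required.

\medskip\noindent\emph{Step 6: the subspace.}
Let $F=\ker(M-\alpha_0)$. Then (a) follows from \eqref{eq:extremal} and
\eqref{eq:nu}. For $x\in F$, Step 3 gives
$\ip{x}{u_v}=\ip{Mx}{u_v}=\ip{\alpha_0x}{u_v}$, which is (b) because
$\alpha_0^{-1}(\Out(v))=\In(v)$.

Let $q_Z$ be the projection onto the coordinates in $\Out(Z)$. By Steps 3 and 5,
$M$ commutes with $q_Z$. So for $x,y\in F$,
\[
 \ip{q_Zx}{q_Zy}=\ip{q_ZMx}{q_ZMy}=\ip{q_Z\alpha_0x}{q_Z\alpha_0y},
\]
which is (c).

Finally, let $\alpha=g\alpha_0$ be optimal, where $g\in G$. The space
$\Fix(gM)\cap F$ is contained in $\Fix(\alpha)$, and has dimension at least
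$\nu(M)-\codim F\ge f=\dim\Fix(\alpha)$. So it equals $\Fix(\alpha)$, giving (d).
\end{proof}

Let $c(\cP)$ be the number of components left when the crossing arcs are deleted
from $D$.

\begin{corollary}[Counting Corollary]\label{count}
The partition in Lemma \ref{structure} satisfies
\[
 f\le|\cP|+c(\cP)-\tfrac12e(\cP).
\]
\end{corollary}

\begin{proof}
Let $X$ be the set of crossing arcs, and consider the restriction map
$F\to\R^X$. By Lemma \ref{structure}(b), its kernel consists of circulations of
$D-X$, and so has dimension at most $|A|-e(\cP)-n+c(\cP)$.

Choose distinct real numbers $\lambda_Z$, $Z\in\cP$. Multiply the equation in
Lemma \ref{structure}(c) by $\lambda_Z$ and sum over $Z$. The non-crossing arcs
cancel, and we obtain
\[
 \sum_{a\in X}\theta_ax_ay_a=0\quad\text{for all }x,y\in F,
\]
where $\theta_a=\lambda_{Z'}-\lambda_Z\ne0$ for an arc $a$ from $Z$ to $Z'$. The
image of $F$ is thus totally isotropic for a nondegenerate bilinear form on
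$\R^X$, so it has dimension at most $\frac12e(\cP)$. Therefore
$\codim F\ge n-c(\cP)+\frac12e(\cP)$. Now apply Lemma \ref{structure}(a).
\end{proof}

\subsection{Inseparable arcs}

For singleton cells we can turn the Structure Lemma into a purely combinatorial
statement. Call two distinct arcs \emph{inseparable} if every optimal routing has
a cycle containing both of them.

\begin{lemma}[Inseparable Arcs Lemma]\label{insep}
If $D$ is connected, all cells are singletons, and $f\ge3$, then $D$ has two
inseparable arcs.
\end{lemma}

\begin{proof}
Suppose that it does not. We first show that $D$ is $6$-edge-connected. Let $Y$
be a nonempty proper subset of $V$. Every cycle of a routing enters and leaves
$Y$ equally often, so if $d(Y)=2$, then the two arcs of the cut are inseparable.

Suppose that $d(Y)=4$, with $a_1,a_2$ entering $Y$ and $b_1,b_2$ leaving. Some
optimal routing $\alpha$ separates $a_1$ from $b_1$. It must have $a_1,b_2$ in
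one cycle and $a_2,b_1$ in another. Similarly, some optimal routing $\alpha'$ has
$a_1,b_1$ in one cycle and $a_2,b_2$ in another. Let $\beta$ agree with $\alpha$
on $\In(Y)$ and with $\alpha'$ elsewhere, and define $\beta'$ the other way
round. Both are feasible, since the cells are singletons. Each of them has all
four arcs of the cut in a single cycle. The cycles of $\alpha$ and $\alpha'$ that
avoid the cut are just redistributed between $\beta$ and $\beta'$. Hence
$z(\beta)+z(\beta')=2f-2$, a contradiction.

Now take $\cP$ and $F$ from the Structure Lemma (\ref{structure}), and let $c_Z$
be the number of components of $D[Z]$. The Counting Corollary (\ref{count}) gives
\[
 3\le f\le\sum_{Z\in\cP}\bigl(1+c_Z-\tfrac14d(Z)\bigr).
\]
This is impossible if $|\cP|=1$. So every component of every $D[Z]$ has a proper
subset of $V$ as its vertex set, and therefore $d(Z)\ge6c_Z$. Some term of the
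sum is positive, and for that term we must have $c_Z=1$ and $d(Z)=6$. Let $X^-$
be the three arcs entering this part $Z$, and $X^+$ the three arcs leaving it.

Let $\mathcal{L}$ be the family of all cycles of optimal routings, regarded as
subsets of $A$, together with their complements. By Lemma \ref{structure}(d), $F$
contains $\chi_A$ and every $\chi_L$ with $L\in\mathcal L$. By Lemma
\ref{structure}(c),
\begin{equation}\label{eq:meet}
 |L\cap L'\cap X^-|=|L\cap L'\cap X^+|\quad\text{for all }L,L'\in\mathcal L.
\end{equation}
Of a cycle and its complement, one contains at most one arc of $X^-$. By
\eqref{eq:meet} with $L=L'$, that set meets $X^-\cup X^+$ either not at all or in
a pair $\{a,b\}$ with $a\in X^-$ and $b\in X^+$. By \eqref{eq:meet} again, any two
pairs arising in this way are equal or disjoint. Let $\{a,b\}$ be one of these
pairs, or any two arcs of $X^-\cup X^+$ if no pair arises. Then every cycle of
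every optimal routing contains both $a$ and $b$ or neither. So $a$ and $b$ are
inseparable, a contradiction.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\subsection{The formula}

\begin{proof}[Proof of Theorem \ref{formula}]
Write $\mu=\mu(D,\cC)$, and use the parity problem of Corollary \ref{reduce}(a).
Let $\alpha$ be feasible, and let $\cP$, $\cK$ and $\kappa$ be as in the
definition of $\dfc(\cP,\cK)$. For $Z\in\cP$, \eqref{eq:sign} shows that
$\gamma^{-1}\alpha$ has sign $(-1)^{|\In(Z)|-|Z|}$ on $\In(Z)$. Since
$\kappa^{-1}\alpha=(\kappa^{-1}\gamma)(\gamma^{-1}\alpha)$, it follows that
\begin{equation}\label{eq:deficient}
 z\bigl(\kappa^{-1}\alpha\,|\In(Z)\bigr)\text{ is even}
 \iff Z\text{ is deficient}.
\end{equation}
Thus $z(\kappa^{-1}\alpha)\ge|\cP|+\dfc(\cP,\cK)$. By \eqref{eq:triangle},
\[
 z(\alpha)\ge z(\kappa)+z(\kappa^{-1}\alpha)-|A|
 \ge|\cK|-|A|+|\cP|+\dfc(\cP,\cK).
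\]
So $\mu$ is at least the stated maximum.

For the reverse inequality, let $\pi$ be any permutation of $A$, and let $f(\pi)$
be the minimum of $z(\alpha\pi)$ over feasible routings $\alpha$ of $D$. Among
the permutations satisfying
\begin{equation}\label{eq:pi}
 f(\pi)+z(\pi)-|A|\ge\mu,
\end{equation}
which include the identity, choose one with $f(\pi)$ as large as possible.

Form a digraph $D^\pi$ on the same vertices and arcs, in which an arc $a$ keeps
its tail but receives the head of $\pi(a)$. This digraph is balanced, and its
routings are the permutations $\alpha\pi$ with $\alpha$ a routing of $D$. Consider
the parity problem on $D^\pi$ with singleton cells and routing $\alpha_0\pi$.
Here $\alpha\pi$ is feasible exactly when $\alpha$ is feasible for $D$, so the
value is $f(\pi)$. This problem splits into independent parity problems, one on
each component of $D^\pi$.

Suppose that one of these has value at least $3$. By the Inseparable Arcs Lemma
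(\ref{insep}), there are distinct arcs $a,b$ that lie in the same cycle of
$\alpha\pi$ whenever $\alpha$ is feasible and $z(\alpha\pi)=f(\pi)$. For such
$\alpha$ we get $z(\alpha\pi(a\,b))=f(\pi)+1$. Every other feasible $\alpha$ has
$z(\alpha\pi)\ge f(\pi)+2$ by parity, and so $z(\alpha\pi(a\,b))\ge f(\pi)+1$.
Hence $f(\pi(a\,b))=f(\pi)+1$. As $z(\pi(a\,b))\ge z(\pi)-1$, the permutation
$\pi(a\,b)$ satisfies \eqref{eq:pi}, contrary to the choice of $\pi$.

So every component has value $1$ or $2$. Let $\cP$ consist of the vertex sets of
the components of $D^\pi$, and put $\kappa=\pi^{-1}$. For $Z\in\cP$, an arc has
its tail in $Z$ if and only if its new head is in $Z$. With $\In$ and $\Out$
referring to $D$, this says that $\kappa(\In(Z))=\Out(Z)$. So $\kappa$ is the
routing of a decomposition $\cK$ of $D/\cP$. If $\alpha$ attains $f(\pi)$, then
the value of the component on $Z$ is
\[
 z\bigl(\alpha\kappa^{-1}\,|\Out(Z)\bigr)=z\bigl(\kappa^{-1}\alpha\,|\In(Z)\bigr).
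\]
By \eqref{eq:deficient} this value is $2$ exactly when $Z$ is deficient.
Therefore $f(\pi)=|\cP|+\dfc(\cP,\cK)$. Since $z(\pi)=|\cK|$, inequality
\eqref{eq:pi} completes the proof.
\end{proof}

\subsection{Degree and connectivity conditions}

\begin{proof}[Proof of Theorem \ref{main}]
By \eqref{eq:parity} it is enough to prove that $\mu=\mu(D,\cC)\le2$. Suppose
that $\mu\ge3$, and take $\cP$ and $\cK$ attaining the maximum in Theorem
\ref{formula}. Let $e=e(\cP)$, and let $e'$ be the number of crossing arcs that
lie in no digon of $D/\cP$.

Give each arc the weight $1/\ell$, where $\ell$ is the length of its circuit in
$\cK$. The total weight is $|\cK|$. A crossing arc has weight at most $\frac12$,
and at most $\frac13$ if it lies in no digon. Thus $|\cK|-|A|\le-e/2-e'/6$, and
\begin{equation}\label{eq:key}
 3\le\mu\le2|\cP|-\frac e2-\frac{e'}6
 =\sum_{Z\in\cP}\Bigl(2-\frac{d(Z)}4\Bigr)-\frac{e'}6 .
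\end{equation}
In particular $|\cP|\ge2$. Under (b), no term of the sum is positive. Under (c),
$e\ge4(|\cP|-1)$. Both contradict \eqref{eq:key}.

Now assume (a), and write $\delta=\delta(\Dus)$. A set $Z$ with
$1\le|Z|\le\delta$ has $d(Z)\ge|Z|(\delta+1-|Z|)\ge\delta$. As $n\le2\delta+1$,
one side of every cut has at most $\delta$ vertices. So for all nonempty proper
$Z\subset V$,
\begin{equation}\label{eq:cuts}
 d(Z)\ge\delta,\qquad\text{and}\qquad
 d(Z)\ge2\delta-2\ \text{ if }2\le|Z|\le\delta-1 .
\end{equation}
Cuts have even size. So if $\delta\ge7$ then (b) holds, and we are done. We may
assume that $\delta\in\{5,6\}$, and then $d(Z)\ge6$ for every part $Z$.

Let $V_1$ be the set of vertices that form singleton parts, and let $\cP_2$ be
the set of the other parts. A vertex $v$ has at least $\delta$ neighbors and is
incident with $d(v)=d(\{v\})$ non-loop arcs. So at least $2\delta-d(v)$ of its
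neighbors are joined to it by exactly one arc. Such an arc lies in no digon of
$D/\cP$ if both of its ends are in $V_1$. At most $\sum_{Z\in\cP_2}d(Z)$ arcs
join $V_1$ to the rest of $V$. Hence
\[
 2e'\ge\sum_{v\in V_1}\bigl(2\delta-d(v)\bigr)-\sum_{Z\in\cP_2}d(Z).
\]
Substituting in \eqref{eq:key} and using $d(v)\ge6$, we obtain
\begin{equation}\label{eq:small}
 3\le\frac{6-\delta}6\,|V_1|+\sum_{Z\in\cP_2}\Bigl(2-\frac{d(Z)}6\Bigr).
\end{equation}

\medskip\noindent\textbf{Case 1.} Suppose that $\delta=6$, so $n\le13$. By
\eqref{eq:cuts}, the term for $Z\in\cP_2$ is at most $\frac13$ if $|Z|\le5$, and
at most $1$ otherwise. Either way it is at most $|Z|/6$. So \eqref{eq:small}
gives $3\le13/6$, which is false.

\medskip\noindent\textbf{Case 2.} Suppose that $\delta=5$, so $n\le11$. The term
for $Z\in\cP_2$ is at most $\frac23$ if $|Z|\le4$, and at most $1$ otherwise.
Either way it is at most $|Z|/3$. So \eqref{eq:small} gives
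$3\le|V_1|/6+(11-|V_1|)/3$, that is, $|V_1|\le4$. On the other hand,
\eqref{eq:key} requires at least six parts with $d(Z)=6$. By \eqref{eq:cuts}, each
of them is a singleton or has at least five vertices. At most four are singletons,
so $n\ge4+2\cdot5=14$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{bieul}]
Apply the Counting Corollary (\ref{count}) to the parity problem of Corollary
\ref{reduce}(b). Its partition consists of the two copies of each part of a
partition $\cP_0$ of $V(D)$, taken together. So
\[
 \phi(D)\le|\cP_0|+2c(\cP_0)-e(\cP_0),
\]
where $c$ and $e$ are now computed in $D$. Let $\cP$ refine $\cP_0$ by splitting
each part into the components that it induces. Then
$|\cP|=c(\cP_0)\ge|\cP_0|$ and $e(\cP)=e(\cP_0)$, so
$\phi(D)\le3|\cP|-e(\cP)$.

If $D$ is $6$-edge-connected or has three edge-disjoint spanning trees, then
$e(\cP)\ge3(|\cP|-1)$, and so $\phi(D)\le3$. Now use \eqref{eq:parity}.
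\end{proof}

\subsection{Sharpness}

\begin{proof}[Proof of Proposition \ref{sharp}]
(a) Partition $V$ into sets $Z_1,Z_2$ of sizes $\lfloor n/2\rfloor$ and
$\lceil n/2\rceil$. Join every two vertices in the same set by a digon, and add
one digon between the two sets. If necessary add a loop in $Z_i$, so that
$|Z_i|+|\In(Z_i)|$ is odd for $i=1,2$.

Let $\cP=\{Z_1,Z_2\}$, and let $\cK$ consist of the crossing digon and the
individual loops of $D/\cP$. Then $|\cK|-|A|=-1$. Any directed euler circuit
traverses the arcs of $\In(Z_i)$ consecutively, so $\kappa^{-1}\gamma$ has one
cycle on $\In(Z_i)$. Both parts are therefore deficient, and Theorem
\ref{formula} gives $\mu\ge-1+2+2=3$.

\smallskip
(b) Take $V=\mathbb Z_n$, with arcs from $i$ to $i+1$ and from $i$ to $i-2$ for
each $i$. The directed triangles on $\{0,1,2\}$ and $\{2,3,4\}$ are arc-disjoint
and do not use all arcs. So they extend to a decomposition with at least three
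circuits; let $\alpha$ be its routing. Each vertex has just two ways of matching
incoming to outgoing arcs. Let $\cC$ use, at every vertex, the one that $\alpha$
does not. Then $\alpha$ is the only possible routing for the antifaces.

\smallskip
(c) Let $H$ be a $3$-edge-connected simple cubic graph on $h\ge2k$ vertices, such
as a prism. Replace its edges by digons to get a $6$-edge-connected digraph
$D_0$. Let $\kappa_0$ be the routing of the digons, and let $\gamma_0$ be the
routing of a directed euler circuit $T_0$. For each vertex $u$ put
$t_u=z(\kappa_0^{-1}\gamma_0\,|\In(u))$, and choose $s_u\ge\max\{k,5\}$ with
$s_u+t_u$ odd.

Take a regular tournament on a new set $Z_u$ of $2s_u+1$ vertices. From one of
its directed euler circuits delete three arcs with six distinct ends, leaving
three trails. Replace the three passages of $T_0$ through $u$ by these trails.
That is, attach the incoming arc of each passage to the start of a trail, and its
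outgoing arc to the end of that trail. Doing this for every $u$ gives a digraph
$D$ with a directed euler circuit $T$.

The digraph $D$ is an orientation of a simple graph, and the vertices of $Z_u$
have degree $2s_u$. A cut that splits some $Z_u$ has at least $2s_u-3\ge7$ arcs,
and every other cut is a cut of $D_0$. So $D$ is $6$-edge-connected.

Let $\cP$ consist of the sets $Z_u$, and let $\cK$ consist of the $3h/2$ digons
of $D_0$ and the individual loops of $D/\cP$. Then $|\cK|-|A|=-3h/2$. On
$\In(Z_u)$, the permutation $\kappa^{-1}\gamma$ is obtained from
$\kappa_0^{-1}\gamma_0\,|\In(u)$ by inserting the trails into its cycles, so it
has $t_u$ cycles. Since
\[
 |Z_u|+|\In(Z_u)|+t_u=(2s_u+1)(s_u+1)+t_u
\]
is even, every part is deficient. Theorem \ref{formula} gives
$\mu(D,\{T\})\ge-3h/2+2h\ge k$.
\end{proof}

\subsection{Algorithms}

We use two known results. Matrices here are over $GF(2)$, $M[X]$ is a principal
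submatrix, and the empty matrix counts as nonsingular.

\begin{theorem}[Cohn and Lempel \cite{CL}]\label{cl}
Suppose that a balanced digraph has $k$ components and all indegrees at most $2$.
Let $J$ be its set of vertices of indegree $2$, and fix a directed euler circuit
in each component. Let $M$ be the $J\times J$ matrix whose $(i,j)$ entry is $1$
exactly when $i\ne j$ and these vertices occur in the order $i,j,i,j$ on one of
the circuits. Then changing the routing at precisely the vertices of
$X\subseteq J$ produces $k+\operatorname{nullity}M[X]$ circuits.
\end{theorem}

\begin{theorem}[Geelen, Iwata and Murota \cite{GIM}]\label{gim}
Let $M_1,M_2$ be symmetric $J\times J$ matrices with zero diagonal, and let
$X_0\subseteq J$. One can find in polynomial time sets $X_1,X_2\subseteq J$ that
minimize $|X_0\triangle X_1\triangle X_2|$ subject to $M_1[X_1]$ and $M_2[X_2]$
being nonsingular.
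\end{theorem}

This is the parity problem of \cite{GIM} for the direct sum of the two
represented delta-matroids, one of them twisted by $X_0$, with the two copies of
each element of $J$ paired.

\begin{proof}[Proof of Theorem \ref{algo}]
By Corollary \ref{reduce} and the Sign Lemma (\ref{sign}), it suffices to find an
optimal routing for a parity problem $(D,\cB,\alpha_0)$. Let $D$ have $k$
components, and choose a routing $\alpha_1$ with one cycle on each.

Replace each vertex $v$ of indegree $m\ge2$ by $m$ directed tracks, one leading
from each $a\in\In(v)$ to $\alpha_1(a)$. Insert $\binom m2$ \emph{switches}, each
a vertex shared by two tracks, in the order of the comparisons of bubble sort.
Let $J$ be the set of all switches, and $J_B$ the set of those coming from the
cell $B$. Exchanging tracks at the switches in $X\subseteq J$ gives a routing
$\alpha_X$ of $D$. Bubble sort shows that every routing arises in this way, and
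it finds $X_0$ with $\alpha_{X_0}=\alpha_0$. Each switch contributes one
transposition. So $\alpha_X$ is feasible if and only if
$|(X\triangle X_0)\cap J_B|$ is even for every cell $B$.

Let $M_2$ be block diagonal with a block for each $J_B$, all off-diagonal entries
of each block being $1$ and all diagonal entries $0$. A matrix of the form of one
block is nonsingular exactly when its order is even. So $\alpha_X$ is feasible if
and only if $M_2[X\triangle X_0]$ is nonsingular.

Let $M_1$ be the matrix of Theorem \ref{cl} for the new digraph and the circuits
that follow the tracks. The networks of tracks are acyclic, so
$z(\alpha_X)=k+\operatorname{nullity}M_1[X]$. We claim that
\[
 z(\alpha_X)-k=\min\{\,|X\triangle X_1| : M_1[X_1]\text{ is nonsingular}\,\}.
\]
Changing one switch changes the number of circuits by one, so the left side is at
most the right. For equality, let $X_1\subseteq X$ index a basis of the rows of
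$M_1[X]$; then $M_1[X_1]$ is nonsingular because $M_1$ is symmetric.

Hence, if $X_1$ and $X_2$ are given by Theorem \ref{gim}, then $\alpha_X$ with
$X=X_0\triangle X_2$ is optimal.
\end{proof}

\section{Conclusion}\label{sec:conc}

Theorem \ref{main} and Proposition \ref{sharp} determine exactly which minimum
degree, which edge-connectivity, and how many edge-disjoint spanning trees
guarantee that every directed circuit decomposition can be completed by at most
two faces. When these conditions fail, Theorems \ref{formula} and \ref{algo} give
the least number of faces and an embedding attaining it.

Two questions remain. First, the statement of the Inseparable Arcs Lemma
(\ref{insep}) is elementary, but our proof passes through generic orthogonal
matrices. A direct proof might lead to a combinatorial algorithm that avoids
delta-matroids. Second, for $\phi(D)$ we have a sharp connectivity condition and a
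polynomial time algorithm, but no combinatorial formula like Theorem
\ref{formula}. Our proof of Lemma \ref{insep} needs singleton cells, so it does
not apply to the parity problem that computes $\phi(D)$.

\end{document}
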